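\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[The JC fails for regular maps of the real plane]{The Jacobian Conjecture fails\\ for regular maps of the real plane}
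\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational map is regular if its denominators vanish nowhere. We construct non-injective regular maps $\R^2\to\R^2$ whose Jacobian determinant is identically $1$. This settles the constant-Jacobian case of the rational real Jacobian Conjecture in dimension two. The simplest of our maps has function field degree $5$, and every odd degree $d\geq 5$ occurs, which solves in the plane a problem left open by Campbell. The construction works over every field of characteristic zero which is not algebraically closed.

We show also that the image of a regular map $\R^2\to\R^2$ with Jacobian $1$ can avoid any given compact set.
\end{abstract}

\maketitle

\section{Main result}

According to the Jacobian Conjecture, a polynomial self-map of $K^n$ with Jacobian determinant $1$, where $K$ is a field of characteristic zero, should be injective. Since July 2026 this is known to be false for $n\geq 3$ (see \cite{Alpoge}, \cite{Gao}), and the plane is the only case left. For the real plane there are two hypotheses which one can relax separately: that the Jacobian is constant and that the map is polynomial. Pinchuk \cite{Pinchuk} showed that it is not enough to ask for a Jacobian without real zeros. Here we keep the Jacobian constant and replace polynomials by the functions which take their place in real algebraic geometry.

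\begin{dfn}[Regular Keller maps]\label{def:regular}
A function in $K(x,y)$ is \emph{regular} if it is a quotient of two polynomials whose denominator has no zeros in $K^2$. A \emph{regular Keller map} is a map $F=(X,Y)\colon K^2\to K^2$ with regular components and with Jacobian determinant identically equal to $1$. Its \emph{degree} is $\deg F=[K(x,y):K(X,Y)]$.
\end{dfn}

If $K$ is algebraically closed then regular functions are polynomials, so the injectivity of regular Keller maps is the classical conjecture. For $K=\R$ the problem is the constant-Jacobian case of the \emph{rational real Jacobian Conjecture}, which concerns regular maps $\R^n\to\R^n$ with a nowhere zero Jacobian and was studied by Campbell \cite{Campbell-long}, \cite{Campbell-RRJC}. He proved that such maps are invertible if they have degree $1$. He observed also that if $P$ is a Pinchuk map with Jacobian $j$ then $(P(x,y),z/j(x,y))$ is a non-injective regular map of $\R^3$ with Jacobian $1$ (see \cite[\S 2]{Campbell-RRJC}). This argument needs the third variable. In the plane there is Vitushkin's map $(x^2y^6+2xy^2,\ xy^3+1/y)$ \cite{Vitushkin}, which is non-injective and has a constant Jacobian, but it has a pole along a real line. Pinchuk's maps and their recent relatives (see \cite{FJ}, \cite{BGFO}) have no poles, but their Jacobians are not constant. To our knowledge it has remained open whether a non-injective map of $\R^2$ can have both properties. Our main result is that it can, and that the same happens over every field for which the question differs from the classical one.

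\begin{thmA}\label{thm:fields}
Let $K$ be a field of characteristic zero which is not algebraically closed, for instance $K=\R$. Then there exists a non-injective regular Keller map $K^2\to K^2$.
\end{thmA}

Over some fields this is easy. For example, $(x^3-x,\ y/(3x^2-1))$ works over $\Q$. Over $\R$ such triangular examples are excluded by Rolle's theorem, and the real case is the one we study in detail.

\begin{thmA}\label{thm:odd}\
\begin{enumerate}
\item Put $v=23+x^2y$, $u=1+x^2v$ and $D=u^2+3x^2$. Then
\begin{equation}\label{eq:F}
F=\left(\frac{x(D+4u^3)}{D^2},\ \ \frac{u^7y+u^5v(23u+13)-15u^3(9u+5)-135x^2u}{5D^2}\right)
\end{equation}
is a regular Keller map $\R^2\to\R^2$ of degree $5$, and
\[F(1,-25)=F(-1,-25)=F(0,-613)=(0,1).\]
Its fibers have at most three points and its image is the complement of the two points $(\pm\frac34,-\frac{81}{5})$.
\item For every odd $d\geq 5$ there exists a regular Keller map $\R^2\to\R^2$ of degree $d$, defined over $\Q$, which has a fiber consisting of $d$ points.
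\end{enumerate}
For all these maps the extension $\R(x,y)/\R(X,Y)$ has no non-trivial automorphisms.
\end{thmA}

The last statement and the parity of the degree matter for the following reason. Campbell showed that an invertible regular map has odd degree and a field extension without non-trivial automorphisms \cite[Proposition 1]{Campbell-RRJC}, whereas Pinchuk's maps have degree $6$. He proposed adding these two necessary conditions to the hypotheses of the conjecture, and he left the resulting problem open (see \cite[\S 1]{Campbell-RRJC} and \cite{Campbell-long}). In dimensions $n\geq 3$ it has been answered by the map of \cite{Alpoge}, which has degree $3$. We obtain the answer in the remaining dimension.

\begin{cor}
Campbell's odd degree version of the rational real Jacobian Conjecture is false in dimension two, even for maps with Jacobian $1$.
\end{cor}

A map of odd degree always has a dense image \cite[\S 2]{Campbell-RRJC}. Fernandes and Jelonek \cite{FJ} found a polynomial local diffeomorphism of $\R^2$ with a non-dense image and a non-constant Jacobian, and a regular map of $\R^3$ with a non-dense image and a constant Jacobian. For polynomial maps of this last kind in dimensions $n\geq 3$ see \cite{Migus}. We show that two variables are enough.

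\begin{thmA}\label{thm:nondense}
For every compact set $C\subseteq\R^2$ there exists a regular Keller map $\R^2\to\R^2$ whose image is disjoint from $C$.
\end{thmA}

All our maps have poles at non-real points, so they do not decide the Jacobian Conjecture for polynomial maps of the plane. They do show that it cannot be proved over $\R$ by an argument which uses only that the map is rational, everywhere defined and area-preserving.

The proofs are elementary and use two known ideas. The first one is to sweep the plane by the tangent lines of a curve. It lies behind the counterexamples in dimension three and higher, as explained by Speyer \cite{Speyer} and Gao \cite{Gao}, where the fold of the sweep is removed with the help of an additional variable. The second one is to use a polynomial whose derivative is a perfect power, as Dubouloz and Palka \cite{DP} do to construct \'etale endomorphisms of the surfaces $x^ry=z^m-1$ (see Remark \ref{rem:homogeneous}). We take a family of lines whose slope has a square derivative and we send the fold to infinity. This disconnects the real source. The new step is to join the two pieces along one line, the limit of the family, and to recognize the result as the standard plane with its standard area form. The poles of the map lie over the critical points of the slope, which we take to be non-real.

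We do not know the answers to the following questions.

\begin{question}
Is there a non-injective regular Keller map $\R^2\to\R^2$ of degree less than $5$? Is there one whose image is contained in a half-plane?
\end{question}

\tableofcontents

\section{Preliminaries}

Throughout, $K$ is a field of characteristic zero.

\subsection{Regular functions.}

A rational function is \emph{regular at} a point if it belongs to the local ring of that point. Since $K[x,y]$ is factorial, a fraction in lowest terms is regular at $p\in K^2$ if and only if its denominator does not vanish at $p$. Hence a function is regular in the sense of Definition \ref{def:regular} if and only if it is regular at every point of $K^2$. If a map $F$ is regular at $p$ and a function $f$ is regular at $F(p)$ then $f\circ F$ is regular at $p$. A pair $(X,Y)$ has Jacobian $1$ if and only if $dX\wedge dY=dx\wedge dy$.

\begin{notation}\label{not:hat}
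Let $f=p/q\in K(s)$ be non-zero. We write $f\sim cs^m$ if $m=\deg p-\deg q$ and $c$ is the quotient of the leading coefficients of $p$ and $q$. In this case we put
\[\wh f(x,u)=x^mf(u/x)\in K(x,u).\]
This is the quotient of the homogenizations of $p$ and $q$. Hence it is regular at $(0,1)$ and $\wh f(0,u)=cu^m$. Note that if $m\neq 0$ then $f'\sim mcs^{m-1}$.
\end{notation}

\begin{lem}[Removing a pole along a line]\label{lem:pole}
Let $\Theta\in K(x,u)$ be regular at $(0,1)$. Assume that $\Theta(0,1)=0$ and $c:=\frac{\partial\Theta}{\partial u}(0,1)\neq 0$. Let $n\geq 1$ and $\kappa\in K^*$.
\begin{enumerate}
\item There is a unique polynomial $u_0\in K[x]$ of degree less than $n$ such that $u_0(0)=1$ and $\Theta(x,u_0(x))$ vanishes at $x=0$ to order at least $n$.
\item The function $x^{-n}\Theta(x,u_0(x)+\kappa x^ny)$ is regular at every point of the line $x=0$. Its restriction to this line is $c\kappa y+c_0$ for some $c_0\in K$.
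\end{enumerate}
\end{lem}

\begin{proof}
Write $\Theta=A/B$ with $A,B\in K[x,u]$ and $B(0,1)\neq 0$. The difference quotient
\[\Delta(x,u_1,u_2)=\frac{\Theta(x,u_1)-\Theta(x,u_2)}{u_1-u_2}\]
is a polynomial divided by $B(x,u_1)B(x,u_2)$. So it is regular at $(0,1,1)$, where it takes the value $c$.

(1) By the formal implicit function theorem there is a series $U\in 1+xK[[x]]$ with $\Theta(x,U)=0$. For a polynomial $u_0$ with $u_0(0)=1$ we have $\Theta(x,u_0)=(u_0-U)\Delta(x,u_0,U)$, and the second factor is a unit of $K[[x]]$. So the required condition holds if and only if $u_0\equiv U \bmod x^n$.

(2) Put $u=u_0+\kappa x^ny$. Then
\[x^{-n}\Theta(x,u)=x^{-n}\Theta(x,u_0)+\kappa y\,\Delta(x,u,u_0).\]
On the line $x=0$ we have $u=u_0=1$. Hence both summands are regular at its points, the first one is constant on it and the second one restricts to $c\kappa y$.
\end{proof}

\subsection{Families of lines.}

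Let $h,\varphi,g\in K(s)$ be such that $\varphi'=h^2\neq 0$, and let $\gamma$ be a new variable. We put
\begin{equation}\label{eq:sweep}
X=\frac{\gamma}{h(s)}+\frac{g'(s)}{h(s)^2},\qquad Y=g(s)-\varphi(s)X.
\end{equation}
For a fixed general $s$ the point $(X,Y)$ runs through a line of slope $-\varphi(s)$. The function $\gamma$ is an affine coordinate on this line, and it vanishes at the point where the line touches the envelope of the family.

\begin{lem}[Jacobian and degree of the sweep]\label{lem:sweep}
Let $X,Y\in K(\gamma,s)$ be given by \eqref{eq:sweep}.
\begin{enumerate}
\item We have $K(\gamma,s)=K(X,s)$ and $dX\wedge dY=-\gamma\,d\gamma\wedge ds$.
\item Assume that $\varphi$ is a polynomial and that $g=p/q$ in lowest terms, with $\deg p<\deg\varphi+\deg q$. Then $[K(\gamma,s):K(X,Y)]=\deg\varphi+\deg q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\gamma=(h^2X-g')/h$, which gives the equality of fields. Moreover,
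\[dY=(g'-h^2X)\,ds-\varphi\,dX=-h\gamma\,ds-\varphi\,dX\]
and $dX\wedge ds=h^{-1}d\gamma\wedge ds$. This gives the formula.

(2) By (1), $K(\gamma,s)$ is the field of rational functions in $s$ over $L=K(X)$. The fraction $Y=(p-X\varphi q)/q\in L(s)$ is in lowest terms, because $p$ and $q$ are coprime. Its numerator has degree $\deg\varphi+\deg q$, which exceeds the degree of its denominator. So this number equals $[L(s):L(Y)]$.
\end{proof}

\section{Proof of Theorem \ref{thm:fields}. Filling in the limit line}

\subsection{Regular Keller maps from admissible pairs.}

We call a pair $(\psi,g)$ \emph{admissible} if $\psi\in K[s]$ is a monic polynomial of degree $k\geq 2$ without roots in $K$, and $g\in K(s)$ has no poles in $K$ and satisfies $g\sim s^{2k}$.

\begin{construction}[The map $F_{\psi,g}$]\label{con:F}
Let $(\psi,g)$ be admissible. Let $\varphi\in K[s]$ be the polynomial with $\varphi'=\psi^2$ and $\varphi(0)=0$. We use \eqref{eq:sweep} with $h=\psi$ and we substitute
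\begin{equation}\label{eq:subst}
\gamma=x^{1-k},\qquad s=u/x.
\end{equation}
We have $g'\sim 2ks^{2k-1}$ and $\varphi\sim s^{2k+1}/(2k+1)$. So, with Notation \ref{not:hat}, we get
\begin{equation}\label{eq:XiTheta}
X=x\,\Xi(x,u),\quad Y=x^{-2k}\Theta(x,u),\qquad\text{where}\quad
\Xi=\frac{\wh\psi+\wh{g'}}{\wh\psi^{\,2}},\quad \Theta=\wh g-\wh\varphi\,\Xi .
\end{equation}
The functions $\Xi$ and $\Theta$ are regular at $(0,1)$, and
\[\Theta(0,u)=u^{2k}-\frac{u^{2k+1}}{2k+1}\cdot\frac{u^k+2ku^{2k-1}}{u^{2k}}=\frac{u^{2k}-u^{k+1}}{2k+1}.\]
Therefore
\[\Theta(0,1)=0\quad\text{and}\quad \frac{\partial\Theta}{\partial u}(0,1)=\frac{k-1}{2k+1}\neq 0.\]
Let $u_0\in K[x]$ be the polynomial given by Lemma \ref{lem:pole}(1) for $n=2k$. We substitute
\begin{equation}\label{eq:u}
u=u_0(x)+\frac{x^{2k}y}{k-1}
\end{equation}
into \eqref{eq:XiTheta}, and we denote the resulting pair $(X,Y)$ of elements of $K(x,y)$ by $F_{\psi,g}$.
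\end{construction}

\begin{prop}[$F_{\psi,g}$ is a regular Keller map]\label{prop:Keller}
For every admissible pair $(\psi,g)$ the map $F_{\psi,g}$ is regular on $K^2$ and has Jacobian $1$. It maps the line $x=0$ bijectively onto the line $X=0$.
\end{prop}

\begin{proof}
At a point of $K^2$ with $x\neq 0$ the functions $\gamma$ and $s$ are regular. Since $\psi$ has no roots in $K$ and $g$ has no poles in $K$, the formulas \eqref{eq:sweep} show that $X$ and $Y$ are regular at this point.

At a point with $x=0$ we have $u=1$. So $X=x\,\Xi(x,u)$ is regular there and takes the value $0$. By Lemma \ref{lem:pole}(2) the function $Y$ is regular there too, and $Y(0,y)=y/(2k+1)+c_0$ for some $c_0\in K$. This proves the regularity and the last statement.

Finally, by \eqref{eq:subst} and \eqref{eq:u},
\[-\gamma\,d\gamma=(k-1)x^{1-2k}dx\quad\text{and}\quad dx\wedge ds=\frac{x^{2k-1}}{k-1}\,dx\wedge dy.\]
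Hence $dX\wedge dY=dx\wedge dy$ by Lemma \ref{lem:sweep}(1).
\end{proof}

\subsection{Fibers and degree.}

For $(a,b)\in K^2$ put
\begin{equation}\label{eq:E}
E_{a,b}(s)=g(s)-a\varphi(s)-b.
\end{equation}
The roots of $E_{a,b}$ correspond to the lines of the family which pass through $(a,b)$.

\begin{prop}[Fibers of $F_{\psi,g}$]\label{prop:fibers}
Let $(\psi,g)$ be admissible and let $(a,b)\in K^2$.
\begin{enumerate}
\item The points of $F_{\psi,g}^{-1}(a,b)$ with $x\neq 0$ are in bijection with the solutions $(x,s)\in K^*\times K$ of
\begin{equation}\label{eq:fiber}
E_{a,b}(s)=0,\qquad x^{k-1}E_{a,b}'(s)=-\psi(s).
\end{equation}
For $k=2$ they are therefore in bijection with the simple roots of $E_{a,b}$ in $K$.
\item The fiber contains exactly one point with $x=0$ if $a=0$, and no such point otherwise.
\item If $q$ is the denominator of $g$ in lowest terms then $\deg F_{\psi,g}=(k-1)(2k+1+\deg q)$.
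\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:subst} and \eqref{eq:u} the map $(x,y)\mapsto(x,s)$ is a bijection of $K^*\times K$ onto itself. By \eqref{eq:sweep} the equation $X=a$ is equivalent to
\[x^{1-k}\psi(s)=a\psi(s)^2-g'(s)=-E_{a,b}'(s).\]
If it holds then $Y=b$ is equivalent to $E_{a,b}(s)=0$. For $k=2$, since $\psi(s)\neq 0$, the second equation in \eqref{eq:fiber} has a unique solution $x\in K^*$ if $E_{a,b}'(s)\neq 0$ and no solution otherwise.

(2) This follows from the last statement of Proposition \ref{prop:Keller}.

(3) The field $K(x,y)=K(x,s)$ has degree $k-1$ over $K(\gamma,s)$. The latter has degree $2k+1+\deg q$ over $K(X,Y)$ by Lemma \ref{lem:sweep}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
Since $K$ is not algebraically closed, there is a monic irreducible polynomial $\psi\in K[s]$ of some degree $k\geq 2$. Put $g=s^{2k}-\psi(0)s$. The pair $(\psi,g)$ is admissible, so $F_{\psi,g}$ is a regular Keller map by Proposition \ref{prop:Keller}. We have $E_{0,0}=g$, $g(0)=0$ and $g'(0)=-\psi(0)$. Hence $(x,s)=(1,0)$ solves \eqref{eq:fiber} for $(a,b)=(0,0)$. By Proposition \ref{prop:fibers} the fiber over $(0,0)$ contains a point with $x=1$ and a point with $x=0$.
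\end{proof}

\begin{rem}\label{rem:homogeneous}
If we put $g=0$, $h=\psi$ and $\gamma=1/x$ in \eqref{eq:sweep} then we get
\[(1/X,\,-Y/X)=(x\psi(s),\,\varphi(s)).\]
This is the form which the \'etale endomorphisms of the surfaces $x^3y=z^m-1$ from \cite[\S 4]{DP} take in the coordinates $(x,z)$. For $g=0$ all lines of the family pass through the origin. The term $g\sim s^{2k}$ is what makes it possible to extend the map across $x=0$ with values in the plane.
\end{rem}

\section{Proof of Theorem \ref{thm:odd}. Counterexamples of odd degree}

In this section $K=\R$, $k=2$ and
\begin{equation}\label{eq:psi}
\psi=s^2+3,\qquad \varphi=\tfrac15(s^5+10s^3+45s).
\end{equation}
If $g\in\Q(s)$ then Construction \ref{con:F} takes place over $\Q$, so $F_{\psi,g}$ is defined over $\Q$.

\subsection{Automorphisms of the field extension.}

\begin{lem}[No automorphisms]\label{lem:aut}
Assume that $(\psi,g)$ is admissible and that the denominator of $g$ is square-free. Then for $F_{\psi,g}=(X,Y)$ the extension $\R(x,y)/\R(X,Y)$ has no non-trivial automorphisms.
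\end{lem}

\begin{proof}
Put $L=\R(X)$. Since $\gamma=1/x$, we have $\R(x,y)=L(s)$ by Lemma \ref{lem:sweep}(1). An automorphism $\sigma$ of the extension is therefore a M\"obius transformation of $s$, with coefficients in $L$, which preserves $Y=g(s)-X\varphi(s)$. As a function of $s$, $Y$ has a pole of order $5$ at infinity and its other poles are simple. Hence $\sigma$ fixes infinity, that is, $\sigma(s)=\alpha s+\beta$ for some $\alpha,\beta\in L$. Comparing the leading terms of $Y$ and $\sigma(Y)$ at infinity we get $\alpha^5=1$. The only roots of unity in $L$ are $\pm1$, so $\alpha=1$. The extension is finite, so $\sigma$ has finite order, and hence $\beta=0$.
\end{proof}

\subsection{The map of degree five.}

\begin{example}[Explicit formulas for $g=s^4$]\label{ex:quintic}
Let $g=s^4$. We have $\wh\psi=u^2+3x^2=D$ and $\wh{g'}=4u^3$, so $\Xi=(D+4u^3)/D^2$. By \eqref{eq:XiTheta},
\begin{align*}
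5D^2\Theta&=5u^4D^2-(u^5+10u^3x^2+45ux^4)(D+4u^3)\\
&=u^7(u-1)-x^2u^5(10u+13)-15x^4u^3(9u+5)-135x^6u.
\end{align*}
Substitute $u=1+23x^2+x^4y$, that is, $u-1=x^2v$ with $v=23+x^2y$. Using the identity $23u^2-10u-13=(u-1)(23u+13)$ we get
\[u^7(u-1)-x^2u^5(10u+13)=x^2u^5(vu^2-10u-13)=x^4u^5\big(u^2y+v(23u+13)\big).\]
Therefore
\[5D^2\Theta=x^4\big(u^7y+u^5v(23u+13)-15u^3(9u+5)-135x^2u\big).\]
Putting $y=0$ we see that $u_0=1+23x^2$. Thus our substitution is \eqref{eq:u}, and $F_{\psi,s^4}$ is the map $F$ given by \eqref{eq:F}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:odd}(1)]
By Example \ref{ex:quintic} and Propositions \ref{prop:Keller} and \ref{prop:fibers}(3), $F$ is a regular Keller map of degree $5$. The statement about automorphisms follows from Lemma \ref{lem:aut}. At the points $(\pm 1,-25)$ we have $v=-2$, $u=-1$ and $D=4$. So there $X=0$ and
\[Y=\tfrac{1}{80}(25-20-60+135)=1.\]
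On the line $x=0$ we have $X=0$ and $Y=(y+618)/5$, so $F(0,-613)=(0,1)$.

We now count the points in the fiber over $(a,b)$ using Proposition \ref{prop:fibers}. For $a=0$ we have $E_{0,b}=s^4-b$, so the fiber has three points if $b>0$ and one point otherwise. Assume $a\neq 0$. Then $E=E_{a,b}$ is a polynomial of degree $5$ and
\[E'=\psi^2\cdot(\xi-a),\qquad\text{where}\quad \xi=\frac{4s^3}{(s^2+3)^2},\quad \xi'=\frac{4s^2(9-s^2)}{(s^2+3)^3}.\]
The function $\xi$ is odd. For $s\geq 0$ it increases from $0$ to $\xi(3)=\frac34$ and then decreases towards $0$. Hence the real zeros of $E'$ are as follows: two simple zeros if $|a|<\frac34$, one double zero $s=\pm 3$ if $a=\pm\frac34$, and none if $|a|>\frac34$.

By Rolle's theorem $E$ has at most three real roots counted with multiplicity. Its degree is odd, so their number is one or three. In particular, the fiber has at most three points, and it is empty if and only if $E$ has a triple real root. The latter holds if and only if $a=\pm\frac34$ and $E(\pm3)=0$. Since $\varphi(\pm 3)=\pm\frac{648}{5}$, this means that $a=\pm\frac34$ and $b=81-\frac34\cdot\frac{648}{5}=-\frac{81}{5}$.
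\end{proof}

\begin{rem}[The complex poles]
Over $\C$ the map \eqref{eq:F} has poles exactly along $D=0$, that is, along the two conjugate curves $u=\pm\sqrt{-3}\,x$. They are disjoint and isomorphic to $\C^*$, because $u=1$ for $x=0$. Poles cannot be avoided in Construction \ref{con:F}: by \eqref{eq:sweep} every root of $\psi$ in an algebraic closure of $K$ gives a pole of $X$.
\end{rem}

\subsection{Higher degrees.}

\begin{proof}[Proof of Theorem \ref{thm:odd}(2)]
Write $d=5+2j$ with $j\geq 0$ and put
\[g=\frac{(s-1)(s-2)\cdots(s-d+1)}{(s^2+1)(s^2+2)\cdots(s^2+j)}\in\Q(s),\]
where the denominator is $1$ for $j=0$. This fraction is in lowest terms, it has no real poles and $g\sim s^4$. So $(\psi,g)$ is admissible. By Propositions \ref{prop:Keller} and \ref{prop:fibers}(3), $F_{\psi,g}$ is a regular Keller map of degree $5+2j=d$. The function $E_{0,0}=g$ has $d-1$ simple real roots, so by Proposition \ref{prop:fibers} the fiber over $(0,0)$ has exactly $d$ points. The denominator of $g$ is square-free, so Lemma \ref{lem:aut} applies.
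\end{proof}

\section{Proof of Theorem \ref{thm:nondense}. Maps with non-dense image}

The map \eqref{eq:F} omits a point, so we may compose it with a map which is regular only on a punctured plane. We construct one which enlarges the puncture to an open set.

\subsection{Enlarging a puncture.}

For $(x,y)\in\R^2\setminus\{0\}$ put
\[\gamma=1+\tfrac12y^2,\qquad w=\gamma y,\qquad \rho=x^2+w^2,\qquad t=x^2/\rho.\]
Then $\gamma\geq 1$, $\rho>0$ and $0\leq t\leq 1$. Let $p(t)=8t^2-12t+3$ and
\begin{equation}\label{eq:G}
G(x,y)=\left(\frac{(\gamma+2t)\,xw}{\rho},\ \ 1-\frac{16}{3}t^2+\frac{\rho\,p(t)}{6\gamma^2}\right).
\end{equation}

\begin{lem}[A map of the punctured plane]\label{lem:G}
The map $G$ is regular at every point of $\R^2\setminus\{0\}$ and has Jacobian $1$. Its image is disjoint from the open square $(-\frac{3}{10},\frac{3}{10})^2$.
\end{lem}

\begin{proof}
The regularity is clear, as $\gamma$ and $\rho$ do not vanish. To compute the Jacobian we show that $G$ is the sweep \eqref{eq:sweep} with
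\[h=s+\frac1s,\qquad \varphi=\frac{s^4+6s^2-3}{3s},\qquad g=s^2,\]
evaluated at $\gamma=1+\frac12y^2$ and $s=x/w$. Note that $\varphi'=s^2+2+s^{-2}=h^2$, as required. In $\R(x,y)$ we have
\[\frac{s}{1+s^2}=\frac{xw}{\rho},\qquad s^2=\frac{t}{1-t},\qquad \frac{s^4+6s^2-3}{1+s^2}=-\frac{p(t)}{1-t}.\]
Hence \eqref{eq:sweep} gives
\[X=\frac{\gamma s}{1+s^2}+\frac{2s^3}{(1+s^2)^2}=\frac{(\gamma+2t)\,xw}{\rho}\]
and
\[Y=\frac{3t+(\gamma+2t)\,p(t)}{3(1-t)}=\frac{3t+(1+2t)\,p(t)}{3(1-t)}+\frac{(\gamma-1)\,p(t)}{3(1-t)}.\]
We have $3t+(1+2t)p(t)=(1-t)(3-16t^2)$. Since $1-t=\gamma^2y^2/\rho$, we have also $(\gamma-1)/(1-t)=\rho/(2\gamma^2)$. So $(X,Y)=G$. Now $\gamma s=x/y$, and Lemma \ref{lem:sweep}(1) gives
\[dX\wedge dY=-d\gamma\wedge d(\gamma s)=-y\,dy\wedge d(x/y)=dx\wedge dy.\]

It remains to bound the image. Assume that $|X|<\frac3{10}$ at some point of $\R^2\setminus\{0\}$. Since
\[|X|\geq |xw|/\rho=\sqrt{t(1-t)},\]
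we get $t<\frac1{10}$ or $t>\frac9{10}$. In the first case $p(t)>0$, so by \eqref{eq:G} $Y>1-\frac{16}{300}>\frac{3}{10}$. In the second case $p(t)<0$, because $p$ is convex and negative at $\frac9{10}$ and at $1$. Then $Y<1-\frac{16}{3}\cdot\frac{81}{100}<-3$.
\end{proof}

\subsection{Omitting a compact set.}

\begin{proof}[Proof of Theorem \ref{thm:nondense}]
Let $F$ be the map \eqref{eq:F} and let $\tau$ be the translation taking $(\frac34,-\frac{81}{5})$ to the origin. By Theorem \ref{thm:odd}(1) the image of $\tau\circ F$ is contained in $\R^2\setminus\{0\}$. By Lemma \ref{lem:G} and the chain rule, $H=G\circ\tau\circ F$ is a regular Keller map of $\R^2$ whose image is disjoint from $(-\frac3{10},\frac3{10})^2$. For $\lambda>0$ the map
\[H_\lambda(x,y)=\lambda H(x/\lambda,\,y/\lambda)\]
is again a regular Keller map, and its image is disjoint from $(-\frac{3\lambda}{10},\frac{3\lambda}{10})^2$. For large $\lambda$ this square contains $C$.
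\end{proof}

\end{document}
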